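\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}[1]{\ensuremath{(\mathbf{E}_{#1})}}

\title[Families of constant curvature]
{Exponential and mixture families of constant curvature:
the case of finite sample spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Fisher metric of the multinomial family is known to have constant
curvature. We determine all exponential families and all mixture
families on a finite sample space with this property, in every dimension.
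In both classes, the families of nonzero constant curvature are obtained
by joining families with at most one parameter,
and the flat ones are products.
\end{abstract}
\maketitle

\section{Introduction}
In 1945, Rao regarded the Fisher information of a statistical model as a
Riemannian metric \cite{Rao}. Chentsov later showed that, on finite sample
spaces, it is up to scale the only metric invariant under sufficient
statistics \cite{Chentsov}. The basic examples have constant curvature:
the univariate normal family is a hyperbolic plane, and the multinomial
family is a part of a sphere.

Which other models have constant curvature? The flat case is the existence
problem for covariance stabilizing transformations. Holland
\cite{Holland} studied it and found that the trinomial family has no such
transformation. Song \cite{Song} extended this to all multinomial families
with at least three cells. Peng and Zhang \cite{PZ} constructed potentials
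of constant curvature in two variables. They left open the realization of
potentials by probability distributions, and the study of Einstein
exponential families in higher dimensions.

Local solutions of the curvature equation are abundant \cite{Liu,Totaro},
so the difficulty is to decide which of them come from a model.
Classifications are known for a different invariant, the Hessian sectional
curvature, of one-parameter exponential families. They are due to Molitor
\cite{Molitor} for finite sample spaces and to Tojo and Yoshino \cite{TY}
without this restriction. See \cite{CP} for recent work on the sectional
curvature of exponential families.

In this paper we answer the question for the two standard classes of models
on a finite sample space, the exponential families
(Theorem \ref{thm:exp}) and the mixture families (Theorem \ref{thm:mix}).
The dimension is arbitrary, and no symmetry or lattice condition is assumed.
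The main point is that, in both classes, nonzero constant curvature forces
the model to come from a \emph{join}. In a join one first selects a
component, with unknown probabilities, and then samples from that
component, which has at most one parameter of its own.
Infinite sample spaces are not treated (see Remark \ref{rem:infinite}).

We borrow two ideas from the work of Wilson \cite{Wilson} and Totaro
\cite{Totaro} on Hessian metrics of homogeneous polynomials. One is the
passage to a flat cone, and the other is the expression of the curvature
by the Aronhold invariant. Joins are the counterpart of Totaro's sums of
binary forms. For polynomials there are further flat examples, attached
by Dubrovin to Shephard groups \cite{Dubrovin}. Our theorems say that
no such exceptions occur for the two classes of models.

Here is the plan. In \S\ref{sec:hessian} and \S\ref{sec:families} we
review Hessian metrics and the two classes of models, and give the examples.
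The results are stated in \S\ref{sec:main}.
In \S\ref{sec:faces} we show that constant curvature passes to the faces
and the vertex figures of the polytope of a model.
Theorem \ref{thm:exp} is proved in \S\ref{sec:two} and \S\ref{sec:higher},
and Theorem \ref{thm:mix} in \S\ref{sec:mix}.
Two elementary lemmas are collected in \S\ref{sec:appendix}.

\section{Hessian metrics of constant curvature}\label{sec:hessian}

Let $\psi$ be a function on an open subset of an affine space, with
nondegenerate Hessian $g=\psi''$. Define a commutative multiplication of
tangent vectors by
\begin{equation}\label{mult}
g(\xi\circ\eta,\zeta)=\psi'''(\xi,\eta,\zeta)~.
\end{equation}
By the curvature formula for Hessian metrics (see \cite{Totaro}),
$g$ has constant sectional curvature $\kappa/4$ if and only if,
for all $\xi,\eta,\zeta,\tau$,
\begin{equation}\tag{$\mathbf{E}_{\kappa}$}
\begin{split}
&g(\xi\circ\zeta,\eta\circ\tau)-g(\xi\circ\tau,\eta\circ\zeta)\\
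&\qquad=-\kappa\bigl(g(\xi,\zeta)g(\eta,\tau)-g(\xi,\tau)g(\eta,\zeta)\bigr)~.
\end{split}
\end{equation}
This condition is empty in dimension at most one. It is unchanged by affine
changes of coordinates and by adding an affine function to $\psi$.
If $\psi$ satisfies \E{\kappa}, then $s\psi$ satisfies \E{\kappa/s}.
A sum of solutions of \E{0} in separate variables satisfies \E{0}.

In two variables we write a quadratic form as a row vector, so that
$g=(\psi_{xx},\psi_{xy},\psi_{yy})$. Then \E{\kappa} reads (cf.\ \cite{Liu})
\begin{equation}\label{WD}
W=-\kappa D^2~,\qquad W:=\det(g,g_x,g_y)~,\quad
D:=\psi_{xx}\psi_{yy}-\psi_{xy}^2~.
\end{equation}

The next lemma contains two variants of the cone construction of
\cite{Totaro}.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item Let $\phi(x)$ have positive definite Hessian. Then $e^{t+\phi(x)}$
satisfies \E{0} if and only if $\phi$ satisfies \E{1}.
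\item Let $\ell_j$ be linear forms which span the dual space and are
positive on an open cone, and put $L=\sum\ell_j$. Then $\sum\ell_j\log\ell_j$
satisfies \E{0} if and only if its restriction to $\{L=1\}$ satisfies \E{1}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Adding a linear function of $x$ to $t$, we may assume that $d\phi=0$ at
the point considered. There the Hessian of $e^{t+\phi}$ is proportional to
$dt^2+\phi''$, the vector $\partial_t$ is the unit, and the product of two
vectors $\xi,\eta$ in the $x$-directions is
$\xi\circ\eta+\phi''(\xi,\eta)\partial_t$, where $\circ$ refers to $\phi$.
Condition \E{0} is automatic if one of the four vectors is the unit.
For four vectors in the $x$-directions it is \E{1} for $\phi$.

(2) Let $g_1$ be the metric on $\{L=1\}$ and put $r=2\sqrt L$. Then
$\sum d\ell_j^2/\ell_j=dr^2+r^2g_1/4$. This cone is flat if and only if
$g_1/4$ has curvature $1$.
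\end{proof}

\section{Exponential families and mixture families}\label{sec:families}
For the statistical background, see \cite{AN}.

\subsection{Exponential families}
For $a,\theta\in\R^n$ put $X^a=e^{\langle a,\theta\rangle}$.
An \emph{exponential sum} is a finite sum $Z=\sum_{a\in A}c_aX^a$ with
$A\subset\R^n$ and $c_a\ne0$. It is \emph{positive} if all $c_a>0$.
Its \emph{polytope} $\Pi$ is the convex hull of $A$. For $S\subset\R^n$ we
write $Z_S=\sum_{a\in A\cap S}c_aX^a$.

Let $Z$ be positive and $\dim\Pi=n$. The distributions
$p_\theta(a)=c_aX^a/Z$ on $A$ form an \emph{exponential family} of
dimension $n$. Every exponential family on a finite set takes this form
after outcomes with the same sufficient statistic are merged.
The Fisher metric is the Hessian of $\psi=\log Z$.
Multiplication of $Z$ by a monomial $cX^a$ does not change the family.
In this way a positive sum with $\dim\Pi=k<n$ is regarded as a sum in $k$
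variables.

\begin{definition}
A positive sum is a \emph{product} if it equals
$Z_1(\theta_1)\cdots Z_n(\theta_n)$ in suitable linear coordinates.
It is a \emph{join} if $\Pi$ is a simplex and there is a set of pairwise
disjoint edges such that every exponent is a vertex or lies on one of
these edges.
\end{definition}

\begin{example}\label{ex:exp}
A product is clearly flat. Let $P$ be a join. Then $e^tP$ is a sum of
functions in separate variables, each of the form $e^{t'}$ or
$e^{t'+\phi(x)}$ with a single variable $x$. By Lemma \ref{lem:cone}\,(1),
applied to the summands and then to the sum, $\log P$ satisfies \E{1}.
Hence $Z=P^N$, the model of $N$ independent observations, has curvature
$1/(4N)$. The multinomial family is the case where all exponents of $P$ are
vertices. Another instance is $Z=(1+e^x+e^{\sqrt2x}+e^y)^N$.
\end{example}

\subsection{Mixture families}
Let $\ell_1,\ldots,\ell_r$ be nonzero affine functions on $\R^n$ with sum $1$,
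such that $\Pi=\{\ell_1\ge0,\ldots,\ell_r\ge0\}$ is an $n$-dimensional
polytope. The distributions $(\ell_1,\ldots,\ell_r)$, parametrized by the
interior of $\Pi$, form a \emph{mixture family}. Its Fisher metric
$\sum d\ell_j^2/\ell_j$ is the Hessian of $\psi=\sum\ell_j\log\ell_j$.
Merging proportional $\ell_j$ does not change the metric, so we assume that
no two are proportional. The sum of the nonconstant $\ell_j$ is a constant
$\mu\in(0,1]$, which we call the \emph{mass}.

\begin{definition}
A mixture family is a \emph{product} if, in suitable affine coordinates,
each $\ell_j$ depends on at most one coordinate. It is a \emph{join} if
$\Pi$ is a simplex whose barycentric coordinates can be divided into blocks
of size one or two, so that each nonconstant $\ell_j$ is a linear combination
of the coordinates in a single block.
\end{definition}

\begin{example}\label{ex:mix}
A product is flat. For a join, regard the nonconstant $\ell_j$ as linear
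forms in the $n+1$ barycentric coordinates. By Lemma \ref{lem:cone}\,(2),
applied to each block, $\sum\ell_j\log\ell_j$ satisfies \E{0}.
The family is the section $\{L=\mu\}$, whose metric is $\mu$ times that
of $\{L=1\}$. So the curvature is $1/(4\mu)$.
\end{example}

\section{Classification of the families of constant curvature}
\label{sec:main}

\begin{theorem}\label{thm:exp}
An exponential family of dimension $n\ge2$ on a finite set has constant
sectional curvature $K$ if and only if one of the following holds.
\begin{enumerate}
\item $Z$ is a product, and $K=0$.
\item $Z=P^N$ for a join $P$ and a positive integer $N$, and $K=1/(4N)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:mix}
A mixture family of dimension $n\ge2$ on a finite set has constant
sectional curvature $K$ if and only if one of the following holds.
\begin{enumerate}
\item It is a product, and $K=0$.
\item It is a join of mass $\mu$, and $K=1/(4\mu)$.
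\end{enumerate}
\end{theorem}

Examples \ref{ex:exp} and \ref{ex:mix} give the ``if'' parts.
The converses occupy \S\ref{sec:faces}--\S\ref{sec:mix}.
Since an Einstein metric in dimension three has constant curvature, we obtain
the following answer to a case of the question in \cite{PZ}.

\begin{corollary}
A three-dimensional exponential or mixture family on a finite set is
Einstein if and only if it appears in Theorem \ref{thm:exp} or
Theorem \ref{thm:mix}.
\end{corollary}

\begin{remark}\label{rem:infinite}
Finiteness cannot be dropped. The negative multinomial family, with
$\psi=-s\log(1-\sum e^{\theta_i})$, has curvature $-1/(4s)$ for every $s>0$.
\end{remark}

\section{Faces and vertex figures}\label{sec:faces}
From now on $n\ge2$ and $\psi$ satisfies \E{\kappa}.
Convergence of functions means locally uniform convergence with all
derivatives.

\subsection{Exponential families}
\begin{lemma}\label{lem:face}
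For every face $S$ of $\Pi$, $\log Z_S$ satisfies \E{\kappa}.
\end{lemma}
\begin{proof}
It suffices to treat a facet. Choose coordinates $(x,y)\in\R^{n-1}\times\R$
and normalize so that $Z=Z_S(x)+e^yZ_1(x)+\cdots$, where the dots have
exponents greater than $1$ in $y$. Translate $y$ by $\log\eps$ and let
$\eps\to0$. Then $\psi\to\phi:=\log Z_S$ and
$\eps^{-1}\psi_y\to e^yZ_1/Z_S$.

View \eqref{mult} as a linear system for $\xi\circ\eta$, and divide the
equation with $\zeta=\partial_y$ by $\eps$. The limit system is block
triangular, with invertible diagonal blocks $\phi''$ and $e^yZ_1/Z_S$.
So for $\xi,\eta$ in the $x$-directions, $\xi\circ\eta$ has a finite limit,
whose $x$-part is the product defined by $\phi$.
Since $g\to\phi''\oplus0$, condition \E{\kappa} passes to $\phi$.
\end{proof}

Fix a vertex of $\Pi$. We normalize $Z$ so that this vertex is $0$ and
$c_0=1$. Let $\sigma$ be the cone generated by $A$.

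\begin{lemma}\label{lem:vertex}
There is a vector $w$ such that $\langle a,w\rangle\ge1$ for all
$a\in A\setminus\{0\}$, and such that every vertex of
$\Gamma=\{a\in\sigma\mid\langle a,w\rangle=1\}$ belongs to $A$.
Moreover $\log Z_\Gamma$, as a function of $n-1$ variables, satisfies \E{1}.
\end{lemma}
\begin{proof}
The cones over the compact facets of
$\mathrm{conv}(A\setminus\{0\})+\sigma$ subdivide $\sigma$.
The first assertion says that there is only one compact facet.
Suppose not. Then two of them, given by $\langle a,w_\pm\rangle=1$, share an
$(n-2)$-dimensional face $R$ and lie on opposite sides of the linear span
of $R$. Choose coordinates $(x,y)$ such that $X^a$ is independent of $y$
exactly when $a$ lies in this span, and put $\nu=\partial_y$.

For $w$ in the open segment from $w_-$ to $w_+$, the minimum of
$\langle a,w\rangle$ on $A\setminus\{0\}$ is $1$ and is attained only on $R$.
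By continuity we can choose $w$ so that the minima over the points of $A$
on the two sides of the span have the same value $\rho>1$.
Let $\chi$ be the sum of the terms of $Z$ outside the span with
$\langle a,w\rangle=\rho$. It has exponents of both signs in $y$.
Thus $\chi_{yy}>0$, and $\chi_y$ vanishes somewhere.

Translate $\theta$ by $(\log\eps)w$. Then $\eps^{-1}\psi\to Z_R(x)$ and
$\eps^{-\rho}\psi_y\to\chi_y$. Divide the $x$-equations of \eqref{mult} by
$\eps$ and the $y$-equation by $\eps^\rho$. The limit is again triangular,
with invertible diagonal blocks $Z_R''$ and $\chi_{yy}$. Since
$\partial_wZ_R=Z_R$ and $\partial_w\chi=\rho\chi$, we find
\[
w\circ w\to w+\rho(\rho-1)\frac{\chi_y}{\chi_{yy}}\,\nu~,\qquad
w\circ\nu\to\rho\,\nu~.
\]
By \E{\kappa} we have
$\psi'''(w\circ w,\nu,\nu)-\psi'''(w\circ\nu,w,\nu)=O(\eps^{1+\rho})$.
Dividing by $\eps^\rho$ and passing to the limit, we get
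$\rho(\rho-1)(\chi_y\chi_{yyy}-\chi_{yy}^2)=0$.
This is impossible at a zero of $\chi_y$.

Now take $w$ as in the statement and translate $\theta$ by $(\log\eps)w$.
The function $\eps^{-1}\psi$ satisfies \E{\eps\kappa} and tends to
$Z_\Gamma$, whose Hessian on $\R^n$ is positive definite.
So $Z_\Gamma$ satisfies \E{0}, and Lemma \ref{lem:cone}\,(1) applies.
\end{proof}

\subsection{Mixture families}
\begin{lemma}\label{lem:mixface}
\begin{enumerate}
\item The nonzero restrictions of the $\ell_j$ to a face of $\Pi$ form a
mixture family satisfying \E{\kappa}.
\item Every vertex figure of $\Pi$ is the polytope of a mixture family
satisfying \E{1}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Near an interior point of a facet $\{\ell_1=0\}$, put $\ell_1=u^2$.
The metric extends smoothly across $u=0$ and is invariant under
$u\mapsto-u$. So the facet is totally geodesic, and its metric is the Fisher
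metric of the restricted family. Iterate.

(2) Put the vertex at the origin. Let $\psi_0=\sum\ell_j\log\ell_j$ and
$L=\sum\ell_j$, both sums being over the $\ell_j$ which vanish there.
Modulo affine functions, $\eps^{-1}\psi(\eps x)\to\psi_0$.
Hence $\psi_0$ satisfies \E{0}, and Lemma \ref{lem:cone}\,(2) applies to
the section $\{L=1\}$ of the tangent cone.
\end{proof}

\section{Proof of Theorem \ref{thm:exp} for $n=2$}\label{sec:two}

\subsection{Complex zeros of $Z$}
Eq.\,\eqref{WD} continues analytically to $\C^2\setminus\{Z=0\}$ and is
invariant under complex affine changes of coordinates.
By Hadamard's factorization theorem, an exponential sum in one variable
without zeros is a monomial. In particular $Z$ has zeros.
A complex line with non-real direction contains a real point.
Since $Z>0$ on $\R^2$, every line in $\{Z=0\}$ has a real direction.

\begin{lemma}\label{lem:zeros}
Let $S$ be an irreducible component of $\{Z=0\}$, of multiplicity $s$.
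\begin{enumerate}
\item If $S$ is not a line, then $\kappa=1/s$.
\item If $S=\{x=x_0\}$ meets another component, then $\kappa=0$. Moreover
$\chi_{xy}/\chi_{yy}$ is constant on $S$, where $\chi=\psi-s\log(x-x_0)$.
\item If $S$ is a line meeting no other component, then $\kappa<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At a general point, $S$ is given in suitable affine coordinates by
$x+y^2+O(y^3)=0$. Modulo constants,
$\psi(\eps^2x,\eps y)\to s\log(x+y^2)$.
For this function $W=-4s^3$ and $D=-2s^2$ at $(1,0)$.

(2) By a real linear change and a complex translation, let $S=\{x=0\}$.
The function $e^{\chi(0,y)}=\partial_x^sZ(0,y)/s!$ is an exponential sum,
whose zeros are the points where other components meet $S$.
So $\chi_{yy}\not\equiv0$ on $S$. Near a general point of $S$,
\[
D=-\frac{s\chi_{yy}}{x^2}+O(1)~,\qquad
W=-\frac{2s}{x^3}(\chi_{xy}\chi_{yyy}-\chi_{yy}\chi_{xyy})+O(x^{-2})~.
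\]
Both assertions follow from \eqref{WD}.

(3) Now $e^{\chi(0,y)}$ is a monomial. Hence the coefficient of $x^j$ in
$\chi$ is an exponential sum in $y$ for every $j\ge1$. As $D\not\equiv0$,
there is a first nonconstant one, say $h(y)$. Up to a linear function,
\[
\psi=s\log x+\phi(x)+x^jh(y)+O(x^{j+1})
\]
with $\phi$ holomorphic. This gives
\begin{align*}
D&=-s\,h''x^{j-2}+O(x^{j-1})~,\\
W&=-sj\bigl((j+1)h'h'''-(j+2)h''^2\bigr)x^{2j-4}+O(x^{2j-3})~.
\end{align*}
The exponents of $h'$ are nonzero, so $h'h'''$ and $h''^2$ have the same
highest term. Therefore $\kappa=-j/s$.
\end{proof}

\subsection{The case $\kappa\le0$}
Suppose $\kappa<0$. By Lemma \ref{lem:zeros}, the zero set consists of
disjoint lines, say of the form $x=\mathrm{const}$. Then $Z(0,y)$ has no
zeros and is a monomial. Since $Z$ is positive, this contradicts $\dim\Pi=2$.

Suppose $\kappa=0$. Then all components are lines, and at least two
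directions occur. If $Z$ vanishes on $\{x=x_0\}$, then so does the
coefficient of the highest power of $e^y$. Thus the line is normal to an
edge of $\Pi$, and $x_0$ is a zero of a fixed exponential sum. Such zeros
have bounded real parts. It follows that the images of the lines under
$\mathrm{Im}:\C^2\to\R^2$ form a locally finite arrangement $\mathcal L$.
It avoids $0$, and it is symmetric about $0$ because $Z$ is real.
So the chamber $\Omega$ containing $0$ is a bounded centrally symmetric
polygon.

Let $S=\{x=x_0\}$ lie over a side of $\Omega$, and let $\beta$ be the
constant in Lemma \ref{lem:zeros}\,(2). Let the other lines through
$(x_0,y_0)$ be $y-y_0+b_j(x-x_0)=0$, with multiplicities $s_j$.
The double pole of $\chi_{xy}-\beta\chi_{yy}$ at $y_0$ must vanish, so
$\sum s_j(b_j-\beta)=0$. Thus $(1,-\beta)$ is a positive combination of the
directions $(1,-b_j)$. Every line not parallel to $S$ meets $S$, so
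Lemma \ref{lem:lines} applies to $\mathcal L$.

Hence only two directions occur, and we take them as the axes. For real $x$,
the functions $Z(x,y)$ and $Z(0,y)$ of $y$ have the same zeros and the same
highest exponent. By Hadamard's theorem they are proportional.
So $Z$ is a product.

\subsection{The case $\kappa>0$}
By Lemma \ref{lem:zeros}, all components have the same multiplicity
$N=1/\kappa$. Hence $Z=P^N$ with $P$ entire and positive on $\R^2$,
and $\log P$ satisfies \E{1}.
Part (1) of the next lemma is a simple case of Ritt's results
\cite{Ritt}, and part (2) adapts the computation in \cite{Wilson,Totaro}.
For $\alpha,\beta,\gamma\in\R^2$ put
$[\alpha\beta\gamma]=\det(\beta-\alpha,\gamma-\alpha)$.

\begin{lemma}\label{lem:aronhold}
\begin{enumerate}
\item $P$ is an exponential sum $\sum_{\alpha\in B}p_\alpha X^\alpha$
with real coefficients.
\item Summing over the four-element subsets of $B$, we have
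\begin{equation}\label{aronhold}
\sum p_\alpha p_\beta p_\gamma p_\delta\,
[\alpha\beta\gamma][\alpha\beta\delta][\alpha\gamma\delta][\beta\gamma\delta]\,
X^{\alpha+\beta+\gamma+\delta}=0~.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $w$ such that $\langle\cdot,w\rangle$ is injective on the group
generated by $A$, and normalize $Z$ at the vertex where it is smallest.
The binomial series $\sum p_\alpha X^\alpha$ of $Z^{1/N}$ converges absolutely
near $zw$ for $\mathrm{Re}\,z\ll0$. So for $u\ll0$,
\[
p_\alpha=\lim_{T\to\infty}\frac1{2iT}\int_{u-iT}^{u+iT}
P(zw)\,e^{-\langle\alpha,w\rangle z}\,dz~.
\]
Since $|P|^N=|Z|$, the integrand is bounded on vertical strips, and the limit
is independent of $u$ by Cauchy's theorem. Letting $u\to+\infty$, we get
$p_\alpha=0$ if $N\langle\alpha,w\rangle>\max_{a\in A}\langle a,w\rangle$.
Only finitely many terms remain.

(2) By the classical symbolic expression of the Aronhold invariant
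(see \cite{DK}), the left hand side is a constant multiple of this invariant
for the ternary cubic
$\sum p_\alpha X^\alpha(z_0+\alpha_1z_1+\alpha_2z_2)^3$.
At a given real point, a linear change of $z$ and a rescaling bring the
cubic to the form $z_0^3+3z_0(z_1^2+z_2^2)+\sum C_{ijk}z_iz_jz_k$.
Here $C=(\log P)'''$, written in a basis orthonormal for $(\log P)''$.
By the explicit formula recalled in \cite{Totaro}, its Aronhold invariant is
\[
1+C_{111}C_{122}+C_{112}C_{222}-C_{112}^2-C_{122}^2~.
\]
This vanishes by \E{1}.
\end{proof}

If $B$ lies in the union of a line and a point, then $P=P_1+cX^b$ with
$c>0$ and $P_1$ supported on the line. The terms of
$Nc^{N-1}X^{(N-1)b}P_1$ are terms of $Z$. So $P_1$ is positive and
$P$ is a join. We now assume that $B$ does not lie in such a union, and derive
a contradiction from the next two lemmas.

Both use the following observation. Suppose that, after multiplication by a
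monomial and a linear change of coordinates,
\begin{equation}\label{rows}
P=1+e^yQ(x)+e^{\lambda y}f(x)+\cdots~,\qquad f\ne0~.
\end{equation}
Here $Q$ has exponents $a_1<\cdots<a_k$ with $k\ge2$, and either $\lambda>1$
and the dots have $y$-exponents greater than $\lambda$, or $\lambda<0$ and
the dots have $y$-exponents less than $\lambda$.
Subsets with three collinear points do not contribute to \eqref{aronhold}.
So in both cases the coefficient of $e^{(2+\lambda)y}$ comes only from the
subsets $\{(0,0),(a_i,1),(a_j,1),(d,\lambda)\}$.
Write $Q=\sum q_ie^{a_ix}$ and $f=\sum f_de^{dx}$.
After division by $1-\lambda$ we obtain
\begin{equation}\label{ode-sum}
\sum_{i<j}\sum_d q_iq_jf_d\,(a_i-a_j)^2(d-\lambda a_i)(d-\lambda a_j)\,
e^{(a_i+a_j+d)x}=0~.
\end{equation}
The extreme terms show that the lowest and highest exponents of $f$ satisfy
\begin{equation}\label{extreme}
d_-\in\{\lambda a_1,\lambda a_2\}~,\qquad
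d_+\in\{\lambda a_{k-1},\lambda a_k\}~.
\end{equation}

\begin{lemma}\label{lem:twopoints}
Every edge of the polygon of $P$ contains exactly two points of $B$.
\end{lemma}
\begin{proof}
Divide $B$ into rows parallel to the edge, the edge being the first row.
If the second row had two or more points, then the two leftmost points of each
of the first two rows would give a term of \eqref{aronhold} which no other
term cancels. So the second row is a single point, and by assumption there is
a third row. Thus we have \eqref{rows} with $\lambda<0$, where $e^yQ$ is the
first row.

By \eqref{extreme}, $\lambda a_2\le d_-\le d_+\le\lambda a_{k-1}$.
If $k\ge3$, this forces $k=3$ and $f=ce^{\lambda a_2x}$. Then the only
nonzero term of \eqref{ode-sum} is the one with $(i,j)=(1,3)$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:threepoints}
Some edge of the polygon of $P$ contains at least three points of $B$.
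\end{lemma}
\begin{proof}
Expand $Z^{1/N}$ at a vertex. By Lemma \ref{lem:vertex} we have \eqref{rows}
with $\lambda>1$ and $e^yQ=Z_\Gamma/N$. So $Q$ is positive, and the two edges at
the vertex pass through $(a_1,1)$ and $(a_k,1)$. It is enough to show that
$d_-=\lambda a_1$ or $d_+=\lambda a_k$.
By \eqref{extreme} we may assume that $d_-=\lambda a_2$.

We use a Sturm comparison. With $\Delta=QQ''-Q'^2>0$,
eq.\,\eqref{ode-sum} reads
\begin{equation}\label{ode}
\Delta f''-\lambda\Delta'f'+\lambda^2(Q'Q'''-Q''^2)f=0~.
\end{equation}
For $\lambda=1$ this equation is solved by $Q$ and $Q'$, hence by
$u=Q'-a_1Q$. This is a positive sum with exponents $a_2,\ldots,a_k$, so
$(\log u)''\ge0$. On $u^\lambda$, the operator in \eqref{ode} takes the value
$\lambda(1-\lambda)\Delta u^\lambda(\log u)''$.
Therefore $r=f/u^\lambda$ satisfies
\[
(Mr')'=\lambda(\lambda-1)(\log u)''Mr~,\qquad M=u^{2\lambda}\Delta^{-\lambda}~.
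\]
As $x\to-\infty$, we have $M=O(e^{\lambda(a_2-a_1)x})$, $r'\to0$ and
$r\to r_0\ne0$. Changing the sign of $r$ if necessary, let $r_0>0$.
Integrating from $-\infty$, we see that $r'\ge0$ as long as $r>0$.
Hence $r\ge r_0$ on $\R$. Letting $x\to+\infty$ gives $d_+\ge\lambda a_k$,
and equality holds by \eqref{extreme}.
\end{proof}

Lemmas \ref{lem:twopoints} and \ref{lem:threepoints} contradict each other.
This proves Theorem \ref{thm:exp} for $n=2$.

\section{Proof of Theorem \ref{thm:exp} for $n\ge3$}\label{sec:higher}
We argue by induction on $n$.

\subsection{The polytope}
By Lemma \ref{lem:vertex} and induction, $Z_\Gamma$ is a join at every vertex.
In particular $\Pi$ is simple. By Lemma \ref{lem:face} and \S\ref{sec:two},
either $\kappa=0$ and all $2$-faces are parallelograms, or $\kappa=1/N$ and
all $2$-faces are triangles. By Lemma \ref{lem:simple}, $\Pi$ is a
parallelotope or a simplex, respectively. Normalize $Z$ at a vertex $0$.

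In the first case let $Z^*$ be the product of the $Z_e$ over the edges $e$
at $0$. In the second case each $P_e=Z_e^{1/N}$ is a positive sum, and each
triangle has at most one edge for which $P_e$ has more than two terms.
So such edges are pairwise disjoint. Let $P$ be the join which restricts to
$P_e$ on every edge, and put $Z^*=P^N$.

In both cases $\psi^*=\log Z^*$ satisfies \E{\kappa}, the polytope of $Z^*$ is
$\Pi$, and $Z^*$ agrees with $Z$ on all $2$-faces through $0$.
The vector $w$ of Lemma \ref{lem:vertex} is determined by the edges at $0$,
so it is common to $Z$ and $Z^*$. The joins $Z_\Gamma$ and $Z^*_\Gamma$ are
supported on the edges of $\Gamma$, which lie in $2$-faces through $0$.
Hence $Z_\Gamma=Z^*_\Gamma$. It remains to prove that $Z=Z^*$.

\subsection{Uniqueness}
Suppose $Z\ne Z^*$. Take $w'$ near $w$ such that $\langle\cdot,w'\rangle$
separates the exponents of $Z$ and $Z^*$, and order them by this function.
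Define $b_1,\ldots,b_n$ successively, $b_i$ being the lowest exponent outside
the linear span of $b_1,\ldots,b_{i-1}$. All $b_i$ lie in $\Gamma$.
We use the coordinates $\theta_i=\langle b_i,\theta\rangle$ and write
$a=\sum a_ib_i$. An exponent $a\ne b_i$ with $a_i\ne0$ is higher than $b_i$.

Let $\theta=-tw'$ with $t\to+\infty$. By the last remark,
\[
\psi_{ij}=c_{b_i}e^{\theta_i}(\delta_{ij}+o(1))~,\qquad
\psi_{ijk}=c_{b_i}e^{\theta_i}(\delta_{ij}\delta_{ik}+o(1))~.
\]
Hence $g\to0$ and $\partial_j\circ\partial_k\to\delta_{jk}\partial_j$.
The same holds for the metric $g^*$ and the multiplication $*$ of $\psi^*$.

Let $cX^m$ be the lowest term of $Z-Z^*$, and put $h=\psi-\psi^*$. Then
$h_{ij}=cX^m(m_im_j+o(1))$ and $h_{ijk}=cX^m(m_im_jm_k+o(1))$.
From \eqref{mult} we have the identity
\begin{multline*}
g(\xi\circ\zeta,\eta\circ\tau)-g^*(\xi*\zeta,\eta*\tau)\\
=h'''(\xi,\zeta,\eta\circ\tau)+h'''(\eta,\tau,\xi*\zeta)
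-h''(\xi*\zeta,\eta\circ\tau)~.
\end{multline*}
Subtract the conditions \E{\kappa} for $\psi$ and $\psi^*$, with
$\xi=\zeta=\partial_i$, $\eta=\partial_j$, $\tau=\partial_k$ and $i\ne j,k$.
The right hand sides differ by $o(X^m)$. So we obtain
\[
m_im_jm_k+\delta_{jk}\,m_im_j(m_i-1)=0\qquad(i\ne j,k)~.
\]
Thus $m$ has at most two nonzero coordinates. If it has two, their sum is $1$,
and $m\in\Gamma$. Otherwise $m$ is a multiple of some $b_i$, and lies in a
$2$-face through $0$. In either case $Z$ and $Z^*$ have the same coefficient
at $m$. This contradiction completes the proof of Theorem \ref{thm:exp}.

\section{Proof of Theorem \ref{thm:mix}}\label{sec:mix}
Until \S\ref{sec:mixhigher} we assume $n=2$.
A \emph{line} means the zero set of a nonconstant $\ell_j$.

\subsection{The sides}
Let $\{\ell_1=0\}$ contain a side of $\Pi$. Take $y=\ell_1$ as a coordinate
and write $\psi=y\log y+\chi$. The coefficient of $y^{-2}$ in \eqref{WD} gives
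$(\chi_{xy}/\chi_{xx})_x=\kappa$ on $\{y=0\}$.
Write $\ell_j=a_j(x-p_j+b_jy)$ for the lines which cross $\{y=0\}$.
Then, for a constant $\beta$,
\begin{equation}\label{side}
\sum_j\frac{a_jb_j}{x-p_j}=(\kappa x+\beta)\sum_j\frac{a_j}{x-p_j}~.
\end{equation}
Taking the residue at a crossing point $p$, we get
\begin{equation}\label{residue}
\sum_{p_j=p}a_j(b_j-\kappa p-\beta)=0~.
\end{equation}
The $a_j$ in this sum have one sign, since the $\ell_j$ are positive on the
open side. For $\kappa\ne0$, eq.\,\eqref{residue} can be written as
\begin{equation}\label{pole}
\sum_{p_j=p}\ell_j(v)=0~,\qquad v=(-\beta/\kappa,\,1/\kappa)~.
\end{equation}

\begin{lemma}\label{lem:mass}
Either $\kappa=0$ or $\kappa=1/\mu$.
\end{lemma}
\begin{proof}
Write the nonconstant $\ell_j$ as $\lambda_j+c_j$ with $\lambda_j$ linear, so
that $\sum\lambda_j=0$ and $\sum c_j=\mu$. At infinity,
$g=G+G_0+\cdots$, where $G=\sum d\lambda_j^2/\lambda_j$ and
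$G_0=-\sum c_j\,d\lambda_j^2/\lambda_j^2$ have degrees $-1$ and $-2$.
For $E=x\partial_x+y\partial_y$ we have $G(E,\cdot)=0$ and $G_0(E,E)=-\mu$.
In particular $G=\rho\cdot(y^2,-xy,x^2)$ with $\rho$ of degree $-3$.

In $W$ we may replace the first row by $g+xg_x+yg_y=-G_0+\cdots$.
Evaluating on a general $x$-axis, we find that the leading terms of $W$ and
$D$ are $-\mu\rho^2$ and $-\mu\rho$. So $\kappa=1/\mu$ unless $G=0$.

If $G=0$, the $\lambda_j$ sum to zero in each class of parallel lines.
Then $\sum a_j=\sum a_jb_j=0$ in \eqref{side}, while
$\sum a_jp_j=-\sum\ell_j(x,0)<0$. Letting $x\to\infty$ in \eqref{side}, we
get $\kappa=0$.
\end{proof}

\subsection{The vertices}
\begin{lemma}
If a vertex of $\Pi$ lies on three or more lines, then the family is a join.
\end{lemma}
\begin{proof}
Put the vertex at the origin, and define $\psi_0$ and $L$ as in the proof of
Lemma \ref{lem:mixface}. Let $H=\psi_0''$, and let
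\[
q=(\psi-\psi_0)''(0)=\sum_{\ell_j(0)>0}d\ell_j^2/\ell_j(0)~.
\]
We have $H=-xH_x-yH_y$, so $g+xg_x+yg_y\to q$ at the origin.
The terms of degree $-4$ in \eqref{WD} give
\[
\det(q,H_x,H_y)=-\kappa D_0^2~,
\]
where $D_0$ is the Hessian determinant of $\psi_0$.
Apply this also to $\psi_0+(1-L)\log(1-L)$, which is a join of mass $1$
with $q=dL^2$. We find that $q'=q-\kappa\,dL^2$ satisfies
$\det(q',H_x,H_y)=0$, and therefore
$\det(q',H,H_x)=\det(q',H,H_y)=0$.

If $q'\ne0$, this says that $H$ has a constant direction modulo $q'$, so its
values lie in a plane. But the functions $1/\ell_j$ are linearly independent,
and three of the forms $d\ell_j^2$ in $H$ already span all quadratic forms.
Hence $q=\kappa\,dL^2$.

Since $\Pi$ is bounded, $q\ne0$. Thus $\kappa>0$, and all lines which miss the
origin are parallel to $\{L=0\}$. Apply \eqref{pole} to a side through the
origin. Each of these parallel lines must pass through $v$, so there is only
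one. The family is therefore a join.
\end{proof}

Now suppose that every vertex lies on exactly two lines.

Let $\kappa=0$. By \eqref{residue}, the vector $(-\beta,1)$ is a positive
combination of the directions $(-b_j,1)$ at each crossing point.
In particular the two sides adjacent to a given side are parallel, so $\Pi$ is
not a triangle. By Lemma \ref{lem:lines}, the family is a product.

Let $\kappa>0$. By \eqref{pole}, the lines of the two sides adjacent to a given
side meet at $v$, where $y>0$. So any two consecutive angles of $\Pi$ have sum
less than $\pi$. Hence $\Pi$ is a triangle and $v$ is the opposite vertex.
As all $\ell_j(v)\ge0$, eq.\,\eqref{pole} shows that every line crossing
$\{y=0\}$ passes through $v$. Using all three sides, we see that there are only
three lines. So the family is a join, and the theorem holds for $n=2$.

\subsection{The case $n\ge3$}\label{sec:mixhigher}
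By Lemma \ref{lem:mixface} and induction, $\Pi$ is simple and $\kappa\ge0$.

If $\kappa=0$, then $\Pi$ is a parallelotope by Lemma \ref{lem:simple}.
Take coordinates along its edges. On every $2$-face each $\ell_j$ depends on at
most one coordinate. So the same is true on $\Pi$, and the family is a product.

If $\kappa>0$, then $\Pi$ is a simplex. Let $S_j$ be the set of vertices at which
$\ell_j>0$. For each triangle $T$ of $\Pi$, the case $n=2$ gives the following.
\begin{enumerate}
\item[(i)] If all three vertices of $T$ are in $S_j$, then $\ell_j$ is constant
on $T$.
\item[(ii)] The sets $S_j\cap T$ with exactly two elements all coincide.
\item[(iii)] The $\ell_j$ which are constant on $T$ have sum $1-1/\kappa$ there.
\end{enumerate}
Suppose that a nonconstant $\ell_j$ has three vertices $a,b,c$ in $S_j$.
By (i) there is a vertex $z\notin S_j$. So $\ell_j$ is a positive constant on
$abc$ and is not constant on $abz$. Evaluating (iii) at $a$ for these two
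triangles, we find an $\ell_k$ which is a positive constant on $abz$ and is not
constant on $abc$. By (i), $c\notin S_k$. This contradicts (ii) for $acz$.

Thus $|S_j|\le2$ for all nonconstant $\ell_j$. By (ii), distinct two-element
sets $S_j$ are disjoint. So the family is a join, and
Theorem \ref{thm:mix} follows.

\appendix
\section{Line arrangements and simple polytopes}\label{sec:appendix}
The first lemma is proved by an extremal argument of Sylvester--Gallai type.

\begin{lemma}\label{lem:lines}
Let $\mathcal L$ be a locally finite set of lines in $\R^2$, and let $\Omega$
be a bounded chamber which is not a triangle. Assume that for each line $l$
containing a side of $\Omega$ there is a vector $v_l$ with the following
property. At every point of $l$ lying on other lines, $v_l$ is a combination,
with strictly positive coefficients, of the directions of all these other
lines, oriented towards the side of $l$ containing $\Omega$.
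Then $\Omega$ is a parallelogram, and every line of $\mathcal L$ is parallel to
one of its sides.
\end{lemma}
\begin{proof}
Place a side horizontally with $\Omega$ above it. Let $\alpha$ and $\beta$ be the
angles of $\Omega$ at its left and right ends. No line meets $\Omega$, so the
angle $\vartheta$ of $v_l$ satisfies $\alpha\le\vartheta\le\pi-\beta$.
Summing $\alpha+\beta\le\pi$ over the $k$ sides gives $2(k-2)\le k$.
So $k=4$ and equality holds throughout. Thus we may take $\Omega=(0,1)^2$,
and $v_l$ is horizontal for the lines $x=0$ and $x=1$.

Suppose that some line is oblique. Over $0\le x\le1$ it stays above or below
$\Omega$, say above. Among the points with $y\ge1$ where an oblique line
meets $x=0$ or $x=1$, take a lowest one. Since $v_l$ is horizontal, lines of both
positive and negative slope pass through it. One of them descends towards the
other vertical line. It misses $\Omega$, so it meets that line at a lower point
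with $y\ge1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:simple}
A simple $n$-polytope is a simplex if all its $2$-faces are triangles, and a
parallelotope if all its $2$-faces are parallelograms.
\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_n$ be the edge vectors at a vertex $v$. Any two of them span
a $2$-face. In the first case $v$ and its $n$ neighbours are pairwise adjacent,
so they exhaust the connected $n$-regular graph of the polytope.
In the second case the edge vectors at $v+e_i$ are $-e_i$ and $e_j$ $(j\ne i)$.
Repeating this, we see that the vertices are the points $v+\sum_{i\in I}e_i$.
\end{proof}

\end{document}
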